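\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{nb}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}

\title[A short proof of Chan's theorem]{Metrics on toric line bundles
and Lagrangian sections of the mirror: a short proof of Chan's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under the SYZ transformation, torus-invariant hermitian metrics on a
line bundle over a projective toric manifold correspond to Lagrangian
sections of the mirror which obey a growth condition. We give a short,
self-contained proof of this theorem of Chan. It uses no reference
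metric and no moment map: in each affine chart, the growth condition
says that the Hessian of the local weight of the metric extends
continuously across the toric divisors.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Mirror symmetry attaches to a projective toric manifold $X_\Sigma$ a
Landau-Ginzburg model $(Y,W)$, and predicts that coherent sheaves on
the former are matched with Lagrangian branes in the latter.
Homological versions of this prediction were established by Abouzaid
\cite{Abouzaid} and Fang-Liu-Treumann-Zaslow \cite{FLTZ}. For line
bundles there is also a differential-geometric version. It comes from
the proposal of Strominger-Yau-Zaslow \cite{SYZ}, and was worked out
for smooth torus fibrations by Arinkin-Polishchuk \cite{AP} and
Leung-Yau-Zaslow \cite{LYZ}.

Write $N\cong\Z^n$ for the lattice of the fan $\Sigma$, $M$ for its
dual, and $T_N=N_\R/N$ for the compact torus. The open orbit
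$U\subset X_\Sigma$ is a $T_N$-bundle over $N_\R$, and
$Y=T^*N_\R/M$ is the dual bundle. The SYZ transformation turns an
invariant metric on a line bundle over $U$ into a Lagrangian section of
$Y\to N_\R$. Since it only sees $U$, it leaves open the following

\medskip
\noindent\textbf{Question: }\textit{How can one tell from the section
whether the metric extends across $X_\Sigma\setminus U$?}
\medskip

\noindent Chan \cite{Chan} answered this by means of a growth condition
$(\ast_{[a]})$ for each class $[a]\in H^2(X_\Sigma,\Z)$, which we
recall in Section~\ref{sec3}. Our purpose is to give a simpler proof of
his result \cite[Theorems 1.1 and 4.1]{Chan}.

\begin{thm}[Chan]\label{intro}
Let $\mathcal{L}_{[a]}$ be the holomorphic line bundle on $X_\Sigma$
with class $[a]$. The SYZ transformation is a bijection from the
$T_N$-invariant $C^2$ hermitian metrics on $\mathcal{L}_{[a]}$, taken up
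to a constant factor, onto the Lagrangian sections of $Y\to N_\R$ which
satisfy $(\ast_{[a]})$.
\end{thm}

We make explicit two conventions which are tacit in \cite{Chan}, and
both are forced. Proportional metrics are identified because they give
the same section. The limits in $(\ast_{[a]})$ are limits at boundary
points, and not merely along coordinate lines, because with the latter
meaning the statement is false (Example 2 in Section~\ref{sec3}).

The only earlier proof we know is Chan's; the later paper \cite{CS}
quotes the theorem from \cite{Chan}. That proof compares a given metric
with a reference metric of Guillemin \cite{Guillemin}, built from the
moment map. It verifies the growth condition for the reference metric
by a long computation with sums over the lattice points of the moment
polytope \cite[Lemma 4.1 and Appendix A]{Chan}. It then applies an
extension criterion on $\C^n$ \cite[Lemma 4.2]{Chan}, for which the
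real partial derivatives are listed and the extension argument is left
to the reader.

Here the first step disappears. We evaluate the metric on the monomial
frame of each affine chart, and this alone produces the integers $a_i$
in the growth condition. We then prove the extension criterion in full,
from two formulas for complex second derivatives and one elementary
lemma on removable singularities.

These tools are not new. Monomial frames are the standard way to study
toric metrics; see Burgos Gil-Philippon-Sombra
\cite[Proposition 4.3.10]{BPS} for the classification of the continuous
ones, and also \cite[Section 5.2]{BGJK}. For a single rotation, complex
derivatives are used to describe regularity along the axis by
Costabel-Dauge-Hu \cite{CDH} and Groves-Hill \cite{GH}, together with
the vanishing of nonzero Fourier modes there. The lemma on removable
singularities is folklore, and its proof is the usual one for Morera's
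theorem. We assume no result from these sources or from \cite{Chan}.

As in \cite{Chan}, call two sections \textit{equivalent} when they
satisfy the same growth condition. The theorem then gives

\begin{cor}\label{pic}
The SYZ transformation identifies $\operatorname{Pic}(X_\Sigma)$ with
the set of equivalence classes of Lagrangian sections satisfying a
growth condition.
\end{cor}

Sections~\ref{sec2} and \ref{sec3} contain notation and definitions.
The proofs are in Section~\ref{sec4}, and Section~\ref{sec5} has two
complements.

\section{Toric manifolds and their mirrors}\label{sec2}

We collect here the standard facts that we need; see \cite{Fulton}.

Let $v_1,\ldots,v_d\in N$ be the primitive generators of the rays of
$\Sigma$, and $D_1,\ldots,D_d$ the corresponding divisors. Denote by
$\chi^u$ the character of $U$ given by $u\in M$. The fibration
$\nu:U\to N_\R$ is defined by $\log|\chi^u|=\langle u,\nu\rangle$, and
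its fibers are the $T_N$-orbits.

The manifold $X_\Sigma$ is covered by the affine charts $U_\sigma$ of
the $n$-dimensional cones $\sigma\in\Sigma$. Whenever such a cone is
fixed, we number the rays so that $v_1,\ldots,v_n$ generate it. These
vectors form a basis of $N$, and the characters $w_1,\ldots,w_n$ of the
dual basis identify $U_\sigma$ with $\C^n$ and $U$ with $(\C^*)^n$. The
divisors $D_1,\ldots,D_n$ become the hyperplanes $Z_j=\{w_j=0\}$, and
the other $D_i$ miss $U_\sigma$. We put $Z=Z_1\cup\ldots\cup Z_n$. In
this chart,
\begin{equation}\label{chart}
\nu(w)=\xi(t):=t_1v_1+\ldots+t_nv_n,\qquad t_j=\log|w_j|.
\end{equation}
We use \eqref{chart} to regard functions of $t\in\R^n$ as invariant
functions on $(\C^*)^n$.

The map $\iota:M\to\Z^d$, $\iota(u)=(\langle u,v_i\rangle)_i$, is
injective, and
\[
\operatorname{Pic}(X_\Sigma)=H^2(X_\Sigma,\Z)=\Z^d/\iota(M).
\]
For each representative $a\in\Z^d$ of a class $[a]$, the bundle
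$\mathcal{L}_{[a]}$ has a meromorphic section $s_a$ with divisor
$\sum_ia_iD_i$. It is unique up to a constant, and $s_{a+\iota(u)}$ is a
constant multiple of $\chi^us_a$. A hermitian metric $h$ is
$T_N$-invariant when the function $h(s_a,s_a)$ on $U$ is.

The mirror is the symplectic manifold $Y=T^*N_\R/M$, with a
superpotential $W$ which is a Laurent polynomial with exponents
$v_1,\ldots,v_d$. Neither the coefficients of $W$ nor the complex
structure of $Y$ will play a role.

\section{Lagrangian sections and the growth condition}\label{sec3}

We consider sections $L$ of $Y\to N_\R$ of class $C^1$. Such a section
lifts to a $1$-form on $N_\R$, uniquely up to adding an element of $M$.
It is Lagrangian exactly when this form is closed, that is, equal to
$dg$ for some $g\in C^2(N_\R)$. The lift determines its
\textit{potential} $g$ up to an additive constant.

\begin{defn}[{\cite[Definition 3.1]{Chan}}]\label{growth}
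Let $a\in\Z^d$ and $g\in C^2(N_\R)$. We say that $g$, or $dg$,
satisfies $(\ast_a)$ if the following hold for every $n$-dimensional
cone $\sigma$ and all $j,k,l\in\{1,\ldots,n\}$, the derivatives of $g$
being evaluated at $\xi(t)$.
\begin{enumerate}
\item[1.] As $t_j\to-\infty$, both $2e^{-2t_j}(\langle
dg,v_j\rangle+a_j)$ and $e^{-2t_j}v_j^T\Hess(g)v_j$ converge, and their
limits agree.
\item[2.] As $t_l\to-\infty$, $v_j^T\Hess(g)v_k$ converges.
\item[3.] If $j\neq k$, then $e^{-t_j-t_k}v_j^T\Hess(g)v_k\to0$ as
$t_j\to-\infty$ and as $t_k\to-\infty$.
\end{enumerate}
A Lagrangian section satisfies $(\ast_{[a]})$ if one of its lifts
satisfies $(\ast_a)$ for a representative $a$ of $[a]$.
\end{defn}

Convergence as $t_j\to-\infty$ means that there is a finite limit as
$t\to t^*$, for each $t^*\in[-\infty,\infty)^n$ with $t_j^*=-\infty$.
Equivalently, \textit{there is a finite limit at each point of $Z_j$}.
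This agrees with the description of $(\ast_a)$ in
\cite[Section 3]{Chan} as a boundary condition on the closed moment
polytope. It is also the same as convergence which is uniform while the
other variables stay bounded above; see Section~\ref{sec5}.

\begin{nb}\label{lifts}
By condition 1, $\langle dg(\tau v_i),v_i\rangle\to-a_i$ as
$\tau\to-\infty$, so $dg$ determines $a$. Adding $u\in M$ to $dg$ turns
$(\ast_a)$ into $(\ast_{a-\iota(u)})$. Hence a section satisfies
$(\ast_{[a]})$ for at most one class $[a]$, and in that case, for each
representative $a$, exactly one of its lifts satisfies $(\ast_a)$.
\end{nb}

\noindent\textbf{Example 1.} On $\C P^1$, with $v_1=1$ and $v_2=-1$,
the function $g=\frac{m}{2}\log(1+e^{2\xi})$, $m\in\Z$, satisfies
$(\ast_{(0,m)})$. In both charts the common limit in condition 1 is
$2m$. This is the potential of the Fubini-Study metric on
$\mathcal{O}(m)$.

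\medskip
\noindent\textbf{Example 2.} On $\C P^1\times\C P^1$, let
$g=e^{-(\xi_1-\xi_2)^2}$. Along every line parallel to a coordinate
axis, all derivatives of $g$ decay faster than any exponential. So
conditions 1--3 would hold, with $a=0$, if limits were taken only with
the other variable fixed. However, $\partial^2g/\partial\xi_1^2$ is a
nonconstant function of $\xi_1-\xi_2$, and so has no limit at
$(-\infty,-\infty)$. Thus condition 2 fails for every lift, and by
Theorem~\ref{main} below, the section comes from no $C^2$ metric on any
line bundle.

\section{The SYZ transformation and the proof of the
correspondence}\label{sec4}

Fix $a\in\Z^d$. The invariant $C^2$ metrics $h$ on
$\mathcal{L}_{[a]}|_U$ correspond bijectively to the functions
$g_h\in C^2(N_\R)$ through
\[
h(s_a,s_a)=e^{-2g_h\circ\nu}.
\]
The \textit{SYZ transformation} sends $h$ to the image $L_h\subset Y$
of the graph of $dg_h$. Geometrically, $L_h$ records the flat
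connections which the Chern connection of $h$ induces on the fibers of
$\nu$. Another choice of $a$ or $s_a$ changes $dg_h$ by an element of
$M$, and so does not affect $L_h$. We prove Theorem~\ref{intro} in the
following form.

\begin{thm}\label{main}
An invariant $C^2$ metric $h$ on $\mathcal{L}_{[a]}|_U$ extends to a
$C^2$ hermitian metric on $\mathcal{L}_{[a]}$ if and only if $g_h$
satisfies $(\ast_a)$. Consequently, a Lagrangian section is $L_h$ for an
invariant $C^2$ metric $h$ on $\mathcal{L}_{[a]}$ if and only if it
satisfies $(\ast_{[a]})$, and $h$ is then unique up to a constant
factor.
\end{thm}

We need two lemmas. Recall that a continuous function on $(\C^*)^n$
extends continuously to $\C^n$ if and only if it has a finite limit at
each point of $Z$.

\begin{lem}\label{removable}
If $\varphi\in C^1((\C^*)^n)$ and $d\varphi$ extends to a continuous
$1$-form $\alpha$ on $\C^n$, then $\varphi$ extends to a $C^1$ function
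on $\C^n$.
\end{lem}

\begin{proof}
Since $Z$ is a finite union of subspaces of real codimension two, the
sides of a generic triangle miss $Z$. The integral of $\alpha=d\varphi$
around such a triangle is zero, and by continuity the integral of
$\alpha$ around every triangle is zero. Hence
$\psi(p)=\int_{[0,p]}\alpha$ satisfies
$\psi(q)-\psi(p)=\int_{[p,q]}\alpha$, so $\psi$ is $C^1$ with
$d\psi=\alpha$. On the connected set $(\C^*)^n$ it differs from
$\varphi$ by a constant.
\end{proof}

\begin{lem}\label{extension}
Let $f\in C^2(\R^n)$ be real, and write $f_j$, $f_{jk}$ for its
derivatives in $t$. As a function on $(\C^*)^n$, $f$ has a $C^2$
extension to $\C^n$ if and only if, for all $j$ and $k$,
\begin{enumerate}
\item[1.] $2e^{-2t_j}f_j$ and $e^{-2t_j}f_{jj}$ have the same finite
limit at each point of $Z_j$;
\item[2.] $f_{jk}$ has a finite limit at each point of $Z$;
\item[3.] if $j\neq k$, then $e^{-t_j-t_k}f_{jk}\to0$ at each point of
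$Z_j\cup Z_k$.
\end{enumerate}
\end{lem}

\begin{proof}
As $\partial t_j/\partial w_j=1/(2w_j)$, the chain rule gives
\begin{equation}\label{AB}
A_{jk}:=4\frac{\partial^2f}{\partial w_j\partial\bar w_k}
=\frac{f_{jk}}{w_j\bar w_k},\qquad
B_{jk}:=4\frac{\partial^2f}{\partial w_j\partial w_k}
=\frac{f_{jk}-2\delta_{jk}f_j}{w_jw_k}.
\end{equation}
Since $|w_j|=e^{t_j}$, conditions 1 and 3 together say precisely that,
for all $j$ and $k$,
\begin{equation}\label{restate}
A_{jj}\text{ has a finite limit at each point of }Z_j,\qquad
B_{jk}\to0\text{ at each point of }Z_j\cup Z_k.
\end{equation}

Suppose that $f$ has a $C^2$ extension. Then $A_{jk}$, $B_{jk}$ and
$f_{jk}=w_j\bar w_kA_{jk}$ extend continuously. The rotation
$w_j\mapsto\sqrt{-1}\,w_j$ fixes $Z_j$ pointwise and multiplies $B_{jk}$
by $-1$ or $-\sqrt{-1}$. So $B_{jk}=B_{kj}$ vanishes on $Z_j\cup Z_k$.
This proves condition 2 and \eqref{restate}.

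Conversely, assume condition 2 and \eqref{restate}. Then $A_{jk}$
extends continuously: off $Z_j\cup Z_k$ use condition 2, and on
$Z_j\cup Z_k$ use \eqref{restate}, noting that $|A_{jk}|=|B_{jk}|$ for
$j\neq k$. Next, $f_j$ is real and
\[
\frac{\partial f_j}{\partial\bar w_k}=\frac{1}{2}w_jA_{jk},
\]
so $df_j$ extends continuously, and so does $f_j$ by
Lemma~\ref{removable}. It follows that $B_{jk}$ extends continuously,
off $Z_j\cup Z_k$ by \eqref{AB} and condition 2, and on $Z_j\cup Z_k$ by
\eqref{restate}. Every real second derivative of $f$ on $(\C^*)^n$ is a
linear combination of the $A_{jk}$, $B_{jk}$ and their conjugates, and
so extends continuously. Applying Lemma~\ref{removable} to the first
derivatives of $f$, and then to $f$, we obtain a $C^2$ extension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\sigma$ be an $n$-dimensional cone. The section
$s_\sigma=w_1^{-a_1}\cdots w_n^{-a_n}s_a$ has neither zeros nor poles on
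$U_\sigma=\C^n$, so it is a holomorphic frame there. On $(\C^*)^n$,
\[
h(s_\sigma,s_\sigma)=e^{-2f},\qquad
f(t)=g_h(\xi(t))+a_1t_1+\ldots+a_nt_n.
\]
Thus $h$ extends to a $C^2$ metric over $U_\sigma$ if and only if $f$
has a $C^2$ extension to $\C^n$. But
\[
f_j=\langle dg_h,v_j\rangle+a_j,\qquad f_{jk}=v_j^T\Hess(g_h)v_k,
\]
so the conditions of Lemma~\ref{extension} are those of
Definition~\ref{growth} for the cone $\sigma$. Because $U$ is dense, the
extensions over the various $U_\sigma$ are unique, invariant, and agree
on overlaps. This proves the first assertion.

By Remark~\ref{lifts}, the sections satisfying $(\ast_{[a]})$ correspond
bijectively to the functions satisfying $(\ast_a)$, modulo additive
constants. Adding a constant to $g_h$ amounts to rescaling $h$, and the
second assertion follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{pic}]
Averaging over $T_N$ gives an invariant metric on each
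$\mathcal{L}_{[a]}$. By Theorem~\ref{main}, the transforms of these
metrics are exactly the sections satisfying $(\ast_{[a]})$. By
Remark~\ref{lifts}, different classes $[a]$ give disjoint sets of
sections.
\end{proof}

\section{Further remarks}\label{sec5}

Neither of the following is used above.

\medskip
\noindent\textbf{1.} One could instead read each limit in
Definition~\ref{growth} as being uniform while the other variables stay
bounded above. This defines the same class of sections. We use the
notation of Lemma~\ref{extension}.

Under our reading, $f_{jk}$, $A_{jk}$ and $B_{jk}$ extend continuously
to $\C^n$. They are therefore uniformly continuous on bounded sets, and
all the limits are uniform.

Conversely, suppose that the limits are uniform. The function in
condition 3, and the difference of the two functions in condition 1,
then tend to zero in our sense. Given $t^*\in[-\infty,\infty)^n$,
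replace by $-R$, one at a time, the variables $t_l$ with
$t_l^*=-\infty$. For large $R$ this changes $f_{jk}$ by an arbitrarily
small amount near $t^*$, and the resulting function has a limit at
$t^*$. By Cauchy's criterion, so does $f_{jk}$. Likewise, if
$t_j^*=-\infty$, then $e^{-2t_j}f_{jj}$ is approximated near $t^*$ by
$e^{2R}f_{jj}|_{t_j=-R}$, which has a limit by what we have just shown.
So $e^{-2t_j}f_{jj}$ has a limit at $t^*$ as well.

\medskip
\noindent\textbf{2.} No polarization of $X_\Sigma$ entered the proof, so
Theorem~\ref{main} holds for every smooth complete fan, projective or
not. In the projective case, the growth condition for Guillemin's
metric, which is the subject of the appendix of \cite{Chan}, becomes a
consequence of the theorem, since that metric is smooth and invariant.

\end{document}
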